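\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Str}{\op{Str}}
\newcommand{\str}{\op{str}}
\newcommand{\tr}{\op{tr}}
\newcommand{\Pf}{\op{Pf}}
\newcommand{\gr}{\op{gr}}
\newcommand{\ad}{\op{ad}}
\newcommand{\bCh}{\op{\mathbf{Ch}}}
\newcommand{\bHP}{\op{\mathbf{HP}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\dq}{\mathsf{d}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\CM}{\textup{CM}}

\begin{document}

\title[The Connes--Chern character from the trace property]{THE CONNES--CHERN CHARACTER OF AN EQUIVARIANT DIRAC SPECTRAL TRIPLE FROM THE TRACE PROPERTY}
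\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ponge and Wang that computes the Connes--Chern character of an equivariant Dirac spectral triple in the periodic cyclic cohomology of continuous cochains. The formula for the CM cocycle is derived from the trace property, the heat equation and the leading term of the heat kernel, without rescaling or Mehler's formula. The CM cocycle is then compared with Connes' cocycle by one explicit transgression, without appeal to the Connes--Moscovici theorem. The local equivariant index theorem and the short-time limit of the JLO cocycle are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed Riemannian spin manifold of even dimension $n$, with spinor bundle $S$ and Dirac operator $D$. Let $G$ be a group of isometries whose action lifts to the spin structure. Ponge and Wang~\cite{PW} computed the Connes--Chern character of the spectral triple $(C^\infty(M)\rtimes G,L^2(M,S),D)$, which they needed for the conformal invariants of~\cite{PW1}. Their theorem makes two assertions. The residue cocycle of Connes--Moscovici~\cite{CM95}, or CM cocycle, is given by explicit integrals of characteristic forms over fixed-point sets. This cocycle represents the Connes--Chern character in the periodic cyclic cohomology of \emph{continuous} cochains. The purpose of this paper is to give a simpler proof of both assertions (Theorem~\ref{thm:main}).

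The first assertion rests on a version of the local equivariant index theorem with a differential operator inserted in the supertrace. Azmi~\cite{Az} and Chern--Hu~\cite{CH} obtained it by extending the method of Lafferty--Yu--Zhang~\cite{LYZ}. Ponge and Wang, following~\cite{Po}, combine the Volterra pseudodifferential calculus with Getzler's rescaling~\cite{Ge86}. They then compute the heat kernel of the limit operator by Mehler's formula and evaluate a form-valued Gaussian integral over the normal bundle. For the local equivariant index theorem itself, see also~\cite{Gi,Bi,BV,BGV}. Recent treatments of the non-equivariant cocycles~\cite{SLS,Ro} also rely on Getzler's calculus.

From this approach we keep only Getzler's filtration of differential operators~\cite{Ge83}. We regard $P\mapsto\Str[PU_\phi e^{-tD^2}]$ as a Gibbs functional and take its most singular part $\lambda$ relative to the filtration, without knowing in advance how singular that is. The trace property gives a Wick rule for $\lambda$. This rule and the heat equation give two expressions for the mean value of $D^2$. Their equality is a first-order linear equation whose integrating factor is the fixed-point density $\hat A\wedge\nu_\phi$. It leaves only one homogeneous component of $\lambda$ undetermined, and that component is read off from the \emph{leading} term of the heat kernel. The cancellation of the divergent terms and the formula for the limit thus come from the same identity.

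For the second assertion, \cite{PW} uses a refinement of the Connes--Moscovici theorem for locally convex algebras. The known proofs of that theorem~\cite{CM93,CM95,Hi06,CPRS} rescale $D$ and then deform it to its sign through the operators $D|D|^{-u}$. We use instead the non-selfadjoint family
\[
 Q=\begin{pmatrix}0&tD^-+s(D^+)^{-1}\\ D^+&0\end{pmatrix},\qquad Q^2=tD^2+s,
\]
written here for invertible $D$. We integrate its transgression formula over $s\in(0,\infty)$ and take the finite part at $t=0$. The result expresses the difference between the CM cocycle and Connes' cocycle as the coboundary of an explicit continuous cochain.

Several ingredients have precedents. Deriving Wick's rule from the cyclicity of the trace goes back to Gaudin~\cite{Ga} in statistical mechanics, and Higson~\cite{Hi04} used commutator identities to continue zeta functions. The operator $Q$ with $(t,s)=(0,1)$ is the one Connes~\cite{Co} attaches to an invertible $D$. The transgression formula is that of Getzler--Szenes~\cite{GS} for the JLO cocycle~\cite{JLO}. The commutator expansion of that cocycle, its truncation and its finite part come from~\cite{CM93,CM95}. The view of a local cocycle as the coboundary of a renormalized transgression cochain is Perrot's~\cite{Pe}. We have not found in the literature the argument of Section~\ref{sec:local}, or the use of the above family in Section~\ref{sec:main}.

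No result of~\cite{PW} is used. Besides Lichnerowicz's formula and the basic formalism of cyclic cohomology, we quote Weyl's law, the classical heat kernel expansion, Laplace's method and the Banach--Steinhaus theorem.

Section~\ref{sec:heat} collects the heat-trace asymptotics. Section~\ref{sec:local} proves the local equivariant index theorem. Section~\ref{sec:CM} recalls the cocycles involved and evaluates the CM cocycle. Section~\ref{sec:main} carries out the transgression and proves the main theorem.

\section{Equivariant Heat-Trace Asymptotics}\label{sec:heat}
This section contains the analysis that we need. We set $\Delta=D^2$ and denote by $\Pi$ the orthogonal projection onto $\ker D$. Negative powers of $\Delta$ are zero on $\ker D$. Commutators are graded, and $X^{[k]}=(\ad\Delta)^kX$. The Clifford action of forms is denoted by $c$, with $c(\xi)^2=-|\xi|^2$ for $1$-forms. The fibrewise supertrace $\str$ vanishes in Clifford degree $<n$ and takes the value $(-2i)^{n/2}$ on the volume element. Each $\phi\in G$ has a lift $\phi^S$ and acts by $U_\phi u=\phi^S\, u\circ\phi^{-1}$. This operator is unitary and even, and it commutes with $D$.

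Let $H^w$ be the Sobolev space with norm $\|(1+\Delta)^{w/2}u\|$. An operator has \emph{order $m$} if it is bounded from $H^w$ to $H^{w-m}$ for all $w$. By Weyl's law, the inclusion $H^w\subset L^2$ is trace class for $w>n$.

\begin{lemma}\label{lem:bound}
Let the orders of $X_0,\dots,X_l$ add up to $m$, and let $r\geq0$ satisfy $r>m+n$. For $u_j\geq0$ with $t=\sum u_j\in(0,1]$ we have the trace-norm estimate
\[
 \|X_0e^{-u_0\Delta}\cdots X_le^{-u_l\Delta}\|_1\leq Ct^{-r/2},
\]
where $C$ is controlled by finitely many Sobolev operator norms of the $X_j$.
\end{lemma}
\begin{proof}
Some $u_j$ is at least $t/(l+1)$. The corresponding heat operator maps $H^w$ to $H^{w+r}$ with norm $O(t^{-r/2})$, and the others are contractions of every $H^w$. The product therefore maps $L^2$ to $H^{r-m}$ with norm $O(t^{-r/2})$, and $r-m>n$.
\end{proof}

Let $\cP$ be the algebra generated by the differential operators on $S$, the $U_\phi$, $\Delta^{-1}$ and $\Pi$. Since $\Delta$ has scalar principal symbol, $\ad\Delta$ raises the order of a differential operator by at most one. It kills the other generators. Hence for each $X\in\cP$ there is an $m$ such that $X^{[k]}$ has order $m+k$ for all $k$. For $X_j\in\cP$ put
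\[
 \langle X_0,\dots,X_l\rangle_t=\int\Str\big[X_0e^{-u_0t\Delta}\cdots X_le^{-u_lt\Delta}\big]\,du,
\]
where we integrate over the simplex $\{u_j\geq0,\ \sum u_j=1\}$, of volume $1/l!$.

\begin{lemma}\label{lem:commute}
There are universal constants $\kappa_\alpha$, with $\kappa_0=1/l!$, such that for $X_j\in\cP$ and $t\to0^+$,
\begin{align}
 \Str[X_0e^{-t\Delta}X_1]&\sim\sum_{k\geq0}\frac{(-t)^k}{k!}\Str[X_0X_1^{[k]}e^{-t\Delta}],\label{eq:commute1}\\
 \langle X_0,\dots,X_l\rangle_t&\sim\sum_{k\geq0}t^k\sum_{|\alpha|=k}\kappa_\alpha\Str[X_0X_1^{[\alpha_1]}\cdots X_l^{[\alpha_l]}e^{-t\Delta}].\label{eq:commute2}
\end{align}
The $k$-th term, and the error made by stopping before it, are $O(t^{k/2-C})$ with $C$ independent of $k$.
\end{lemma}
\begin{proof}
Taylor's formula for $v\mapsto e^{-v\Delta}Xe^{-(u-v)\Delta}$ reads
\[
 e^{-u\Delta}X=\sum_{k<N}\frac{(-u)^k}{k!}X^{[k]}e^{-u\Delta}
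 +\frac{(-1)^N}{(N-1)!}\int_0^u(u-v)^{N-1}e^{-v\Delta}X^{[N]}e^{-(u-v)\Delta}dv .
\]
Use it to move all heat operators to the right. A term or remainder containing $k$ commutators carries a factor $O(t^k)$, while its total order has grown by at most $k$. By Lemma~\ref{lem:bound} it is $O(t^{k/2-C})$.
\end{proof}

The fixed-point set $M^\phi$ of $\phi\in G$ is a disjoint union of totally geodesic submanifolds $M^\phi_a$ of even dimensions $a$. Let $\cN$ be its normal bundle. Along $M^\phi$ we have $\phi'=1\oplus\phi^\cN$, with $1-\phi^\cN$ invertible. If $\vartheta_j$ are the rotation angles of $\phi^\cN$, then in a suitable orthonormal coframe $(v^j)$ of $\cN$,
\[
 \phi^S=\pm\prod_j\big(\cos(\vartheta_j/2)+\sin(\vartheta_j/2)\,c(v^{2j-1})c(v^{2j})\big).
\]
Thus $\phi^S$ has Clifford degree $n-a$. Its top part is $2^{-(n-a)/2}\det^{1/2}(1-\phi^\cN)$ times a unit section of $\Lambda^{n-a}\cN^*$. As in \cite[Prop.~6.14]{BGV} and~\cite{PW}, this section orients $\cN$, and hence $M^\phi_a$. The integral of a form over $M^\phi_a$ means the integral of the degree $a$ part of its pullback.

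\begin{proposition}\label{prop:heat}
Let $\phi\in G$.
\begin{enumerate}
\item For every differential operator $P$, the function $\Str[PU_\phi e^{-t\Delta}]$ has an asymptotic expansion as $t\to0^+$ which is a formal Laurent series in $t$.
\item Let $\omega$ be a form of degree at most $a$ whose support meets $M^\phi$ only in $M^\phi_a$. For $P=c(\omega)$, the coefficient of $t^{-a/2}$ is
\[
 (-i)^{n/2}(2\pi)^{-a/2}\int_{M^\phi_a}{\det}^{-1/2}(1-\phi^\cN)\,\omega .
\]
In particular it vanishes when $\deg\omega<a$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the classical expansion of the heat kernel \cite[Thm.~2.30]{BGV}. There are smooth kernels $\Phi_j$ supported near the diagonal, with $\Phi_0(x,x)=1$, such that in every $C^l$-norm
\[
 e^{-t\Delta}(x,y)\sim(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\sum_{j\geq0}t^j\Phi_j(x,y).
\]
Apply $PU_\phi$ in the variable $x$ and set $y=x$. Up to any prescribed power of $t$, the supertrace is a finite sum of integer powers of $t$ times integrals $\int_Mhe^{-\rho/4t}$, where $h$ is smooth and $\rho(x)=d(x,\phi(x))^2$. The function $\rho$ vanishes exactly on $M^\phi$, and $\rho(\exp v)=|(1-\phi^\cN)v|^2+O(|v|^3)$ for $v\in\cN$. Laplace's method gives an expansion in integer powers of $t$,
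\[
 \int_Mhe^{-\rho/4t}\sim\sum_a(4\pi t)^{(n-a)/2}\Big(\int_{M^\phi_a}\frac{h}{\det(1-\phi^\cN)}\,|dx|+O(t)\Big).
\]
This proves (1). In (2) the coefficient is $(4\pi)^{-a/2}\int_{M^\phi_a}\str[c(\omega)\phi^S]\det(1-\phi^\cN)^{-1}|dx|$. Since $c(\omega)\phi^S$ has Clifford degree at most $n$, only the top part of $\phi^S$ contributes. Therefore
\[
 \str[c(\omega)\phi^S]\,|dx|=(-i)^{n/2}2^{a/2}{\det}^{1/2}(1-\phi^\cN)\,\omega
\]
in top degree on $M^\phi_a$, which gives (2).
\end{proof}

We say that $h(t)$ \emph{has a finite part} if $h(t)=c_0+c\log t+\sum_{j=1}^Nc_jt^{-j}+o(1)$ as $t\to0^+$, and we then set $\Pf h=c_0$. This class of functions is stable under multiplication by $t$ and under taking primitives.

\begin{lemma}\label{lem:Pf}
For all $X_j\in\cP$, the function $\langle X_0,\dots,X_l\rangle_t$ has a finite part.
\end{lemma}
\begin{proof}
By \eqref{eq:commute2} it is enough to treat $\Str[Xe^{-t\Delta}]$ for $X\in\cP$. If $X$ is trace class, this has a limit. Modulo smoothing operators we have $\Delta^{-1}P=P\Delta^{-1}-\Delta^{-1}P^{[1]}\Delta^{-1}$ for every differential operator $P$, and the last term has lower order than the others. Iterating, we see that modulo trace-class operators $X$ is a finite sum of operators $PU_\phi\Delta^{-j}$. The $j$-th derivative of $\Str[PU_\phi\Delta^{-j}e^{-t\Delta}]$ differs from $(-1)^j\Str[PU_\phi e^{-t\Delta}]$ by a constant, so Proposition~\ref{prop:heat} applies.
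\end{proof}

\section{The Local Equivariant Index Theorem via the Trace Property}\label{sec:local}
In this section we fix $\phi\in G$ and determine the leading term of
\[
 \theta(P)=\Str[PU_\phi e^{-t\Delta}],
\]
which we identify with its Laurent series. Let $R$ be the Riemann curvature, an $\op{End}(TM)$-valued $2$-form. Its pullback to $M^\phi$ commutes with $\phi'$ and splits as $R^{TM^\phi}\oplus R^\cN$. On $M^\phi$ define
\[
 \Theta=\hat A(R^{TM^\phi})\wedge\nu_\phi(R^\cN)
 ={\det}^{1/2}\bigg(\frac{R^{TM^\phi}/2}{\sinh(R^{TM^\phi}/2)}\bigg)\wedge{\det}^{-1/2}\big(1-\phi^\cN e^{-R^\cN}\big),
\]
with square roots that are positive in degree $0$. Put
\[
 I_\phi(\omega)=(-i)^{n/2}\sum_a(2\pi)^{-a/2}\int_{M^\phi_a}\omega\wedge\Theta .
\]

Let $\cD_m$ be the span of the operators $c(\omega)\nabla_{X_1}\cdots\nabla_{X_l}$ with $\deg\omega+l\leq m$, where $\nabla$ is the spin connection. This is Getzler's filtration of the differential operators on $S$.

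\begin{theorem}\label{thm:local}
If $P\in\cD_m$, then $\theta(P)=O(t^{-m/2})$. If $\omega$ is a form of degree $m$, then $t^{m/2}\theta(c(\omega))\to I_\phi(\omega)$ as $t\to0^+$.
\end{theorem}

We first describe the associated graded algebra $\gr\cD$. We have $[\nabla_X,c(\omega)]=c(\nabla_X\omega)$ and, by the pair symmetry of $R$,
\[
 [\nabla_X,\nabla_Y]=\nabla_{[X,Y]}+\tfrac12c(\langle RX,Y\rangle).
\]
Write $\omega$ for the class of $c(\omega)$ and $p_X$ for the class of $\nabla_X$. These elements generate $\gr\cD$. The forms multiply by the wedge product and commute with the $p_X$, and $[p_X,p_Y]=\frac12\langle RX,Y\rangle$. We allow vector fields to have even forms as coefficients, by setting $p_{\omega X}=\omega p_X$.

By Lichnerowicz's formula, $\Delta-\nabla^*\nabla$ is a function. So $\Delta\in\cD_2$, and its class is $H=-\sum_ip_{e_i}^2$. Here $(e_i)$ is any finite family of vector fields with $\sum_i\langle X,e_i\rangle e_i=X$ for all $X$. Consequently
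\begin{equation}\label{eq:adH}
 [H,\omega]=0,\qquad [H,p_X]=-\sum_i\langle Re_i,X\rangle p_{e_i}=p_{RX}.
\end{equation}

Conjugation by $U_\phi$ preserves the filtration and acts on forms and vector fields by push-forward. We denote it by $\phi_*$. The trace property and \eqref{eq:commute1} give
\begin{equation}\label{eq:KMS}
 \theta(AP)=(-1)^{|A||P|}\sum_{k\geq0}\frac{(-t)^k}{k!}\,\theta\big(P\,\phi_*A^{[k]}\big),
\end{equation}
where $|\cdot|$ is the parity. Only finitely many $k$ contribute to each power of $t$.

Let $\delta\geq0$ be the least integer such that $\theta(P)=O(t^{-(m+\delta)/2})$ for all $m$ and all $P\in\cD_m$. It exists, since $n+1$ has this property by Lemma~\ref{lem:bound}. For $P\in\cD_m$, the coefficient of $t^{-(m+\delta)/2}$ in $\theta(P)$ depends only on the class of $P$ in $\cD_m/\cD_{m-1}$. This defines a linear form $\lambda$ on $\gr\cD$. By the minimality of $\delta$,
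\begin{equation}\label{eq:minimal}
 \delta>0\ \Longrightarrow\ \lambda\neq0 .
\end{equation}
Taking leading coefficients in \eqref{eq:KMS} and using \eqref{eq:adH}, we get for all $y\in\gr\cD$
\begin{equation}\label{eq:KMSgr}
 \lambda(\omega y)=\lambda\big((\phi_*\omega)y\big),\qquad
 \lambda(p_Zy)=\lambda\big(y\,\phi_*p_{e^{-R}Z}\big).
\end{equation}

\begin{lemma}\label{lem:localize}
The form $\lambda$ vanishes on the ideal generated by the differential forms whose pullback to $M^\phi$ is zero.
\end{lemma}
\begin{proof}
By \eqref{eq:KMSgr}, it suffices to show that such forms lie in the ideal of $\Omega(M)$ generated by all $\omega-\phi_*\omega$. By a partition of unity this is a local question. Near a point that is not fixed, the ideal contains a nonvanishing function. Near a fixed point, $\phi$ is the linear map $(x,v)\mapsto(x,\phi^\cN v)$ in normal coordinates. As $1-\phi^\cN$ is invertible, the ideal locally contains the $v^j$ and the $dv^j$. These generate the forms with zero pullback.
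\end{proof}

Let $\cW$ be the quotient of $\gr\cD$ by this ideal. It is spanned by monomials $y=\omega p_{Y_1}\cdots p_{Y_l}$, where $\omega\in\Omega(M^\phi)$ and the $Y_j$ are sections of $TM|_{M^\phi}$. In $\cW$ we have $\phi_*p_Z=p_{\phi'Z}$. For such a monomial, and a section $Z$ of $TM|_{M^\phi}$, put
\[
 \partial_Zy=\sum_j\langle Z,Y_j\rangle\,\omega\,p_{Y_1}\cdots\widehat{p_{Y_j}}\cdots p_{Y_l}.
\]
We also define
\[
 T=\frac{R^{TM^\phi}}{1-e^{-R^{TM^\phi}}}\oplus\frac{R^\cN}{1-\phi^\cN e^{-R^\cN}} .
\]

\begin{lemma}[Wick rule]\label{lem:Wick}
For every monomial $y$ and every section $X$ of $TM|_{M^\phi}$,
\[
 \lambda(y\,p_X)=-\tfrac12\lambda(\partial_{TX}y).
\]
\end{lemma}
\begin{proof}
Since $[p_Z,y]=\frac12\partial_{RZ}y$, the second identity in \eqref{eq:KMSgr} says that
\[
 \lambda\big(y\,p_{(1-\phi'e^{-R})Z}\big)=-\tfrac12\lambda(\partial_{RZ}y).
\]
This remains true when $Z$ has even forms as coefficients, since they can be absorbed in $y$. If $X$ is normal to $M^\phi$, take $Z=(1-\phi^\cN e^{-R^\cN})^{-1}X$.

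To treat tangent vectors, let $f$ be a $\phi$-invariant function and $Z=\op{grad}f$. Lift $y$ to an operator $P=c(\omega)\nabla_{Y_1}\cdots\nabla_{Y_l}$ in $\cD_m$. Then \eqref{eq:KMS} with $A=f$ reads
\[
 \theta([f,P])=\sum_{k\geq1}\frac{(-t)^k}{k!}\theta(Pf^{[k]}).
\]
The operator $[f,P]$ lies in $\cD_{m-1}$ and has class $-\partial_Zy$. The operator $[\Delta,f]$ equals $-2\nabla_Z$ plus a function. So by \eqref{eq:adH}, $f^{[k]}$ lies in $\cD_{2k-1}$ and has class $-2p_{R^{k-1}Z}$. Comparing the coefficients of $t^{-(m-1+\delta)/2}$ gives
\[
 \lambda(y\,p_{WZ})=-\tfrac12\lambda(\partial_Zy),\qquad W=\frac{1-e^{-R}}{R}.
\]
Any function on $M^\phi$ extends to an invariant function on $M$ with the same gradient along $M^\phi$: pull it back to a tubular neighborhood and cut it off radially. Gradients generate the vector fields on $M^\phi$. Hence the last identity holds for every $Z$ tangent to $M^\phi$, again with even forms as coefficients. If $X$ is tangent to $M^\phi$, take $Z=W^{-1}X=TX$.
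\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\omega$ be a form on $M^\phi_a$, and let $\sN$ be the derivation that multiplies a form by its degree. We compute $\lambda(\omega H)$ in two ways. The Wick rule gives
\[
 \lambda(\omega H)=-\sum_i\lambda(\omega p_{e_i}p_{e_i})=\tfrac12\lambda(\omega\tr T).
\]
On the other hand, the heat equation gives $\theta(P\Delta)=-\frac{d}{dt}\theta(P)$. This holds termwise, because both $\theta(P)$ and $\theta(P\Delta)$ have asymptotic expansions. Hence $\lambda(\omega H)=\frac12\lambda((\sN+\delta)\omega)$. We conclude that
\begin{equation}\label{eq:virial}
 \lambda\big((\sN+\delta-\tr T)\,\omega\big)=0 .
\end{equation}

The form $\Theta$ is an integrating factor for this equation. Indeed, $R^{TM^\phi}$ and $R^\cN$ are traceless, so $\hat A(R^{TM^\phi})=\det^{1/2}(T|_{TM^\phi})$. Since $\sN R=2R$, logarithmic differentiation gives
\[
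 \Theta^{-1}\sN\Theta=\tr\big(1-(T-R)\big)\big|_{TM^\phi}-\tr(T-R)\big|_{\cN}=a-\tr T .
\]
Set $\mu(\omega)=\lambda(\omega\Theta^{-1})$. Applied to $\omega\Theta^{-1}$, equation \eqref{eq:virial} becomes
\[
 \mu\big((\sN+\delta-a)\,\omega\big)=0 .
\]
So $\mu$ vanishes on forms on $M^\phi_a$ of every degree other than $a-\delta$.

Now let $\omega$ have degree $a-\delta$. Then $\lambda(\omega)=\mu(\omega\Theta)=\mu(\det^{-1/2}(1-\phi^\cN)\,\omega)$. By definition, $\lambda(\omega)$ is also the coefficient of $t^{-a/2}$ in $\theta(c(\tilde\omega))$, where $\tilde\omega$ is an extension of $\omega$ supported near $M^\phi_a$. Proposition~\ref{prop:heat}(2) therefore shows that, in degree $a-\delta$,
\begin{equation}\label{eq:mu}
 \mu(\omega)=(-i)^{n/2}(2\pi)^{-a/2}\int_{M^\phi_a}\omega .
\end{equation}

Suppose that $\delta>0$. Then the integral in \eqref{eq:mu} vanishes for degree reasons. So $\mu$, and hence $\lambda$, vanishes on all forms. By the Wick rule and induction on $l$, $\lambda$ vanishes on all monomials. This contradicts \eqref{eq:minimal}.

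Thus $\delta=0$, which is the first assertion. Formula \eqref{eq:mu} now holds in all degrees. Hence $\lambda(\omega)=\mu(\omega\Theta)=I_\phi(\omega)$, which is the second assertion.
\end{proof}

\begin{remark}
The case $\omega=1$ is the local equivariant index theorem for $D$. The same proof applies when $D$ is twisted by an equivariant bundle $V$ with an invariant Hermitian connection of curvature $F$. The forms $\omega$ then take values in $\op{End}V$, and $H$ acquires the summand $F$. One replaces $\tr T$ by $\tr T+2F$ and $\Theta$ by $\Theta e^{-F}$, both acting on the right, and inserts $\tr_V[\,\cdot\,\phi^V]$ in the integrals. We do not need this extension.
\end{remark}

\section{The Connes--Chern Character and the CM Cocycle}\label{sec:CM}
We now recall the two cocycles to be compared, and evaluate the second one.

\subsection{The Connes--Chern character}
The crossed product $\cA=C^\infty(M)\rtimes G$ consists of finite sums $\sum f_\phi u_\phi$. It acts on $L^2(M,S)$ by $fu_\phi\mapsto fU_\phi$, and it carries the inductive limit topology. A cochain is \emph{continuous} if, for fixed $\phi_j$, its value on $(f^0u_{\phi_0},\dots,f^mu_{\phi_m})$ is continuous in $(f^0,\dots,f^m)\in C^\infty(M)^{m+1}$. On normalized $m$-cochains,
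\begin{align*}
 b\psi(a^0,\dots,a^{m+1})&=\sum_{j=0}^m(-1)^j\psi(a^0,\dots,a^ja^{j+1},\dots,a^{m+1})+(-1)^{m+1}\psi(a^{m+1}a^0,\dots,a^m),\\
 B\psi(a^0,\dots,a^{m-1})&=\sum_{j=0}^{m-1}(-1)^{(m-1)j}\psi(1,a^j,\dots,a^{j-1}).
\end{align*}
The group $\bHP^0(\cA)$ is the even cohomology of $b+B$ on finitely supported sequences of continuous cochains. It is also the direct limit of the continuous cyclic cohomology groups, and so it is functorial for continuous homomorphisms that need not be unital~\cite{Co,Lo}.

To define the character, one makes $D$ invertible by doubling. Let $\gamma$ be the grading of $L^2(M,S)$, and grade $L^2(M,S)\oplus L^2(M,S)$ by $\tilde\gamma=\gamma\oplus(-\gamma)$. Let $\tilde\cA=\cA\oplus\C$ be the algebra obtained by adjoining a new unit. Put
\[
 \tD=\begin{pmatrix}D&\Pi\\ \Pi&-D\end{pmatrix},\qquad
 (a^0,z)\in\tilde\cA\ \text{ acting as }\ \begin{pmatrix}a^0+z&0\\0&z\end{pmatrix}.
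\]
Then $\tD$ is odd and $\tD^2=\Delta+\Pi$ is invertible. For $2k\geq n$, Connes' cyclic cocycle~\cite{Co} on $\tilde\cA$ is
\begin{equation}\label{eq:tau}
 \tau_{2k}(a^0,\dots,a^{2k})=\frac{(-1)^kk!}{2\,(2k)!}\Str\big[\tD^{-1}[\tD,a^0]\cdots\tD^{-1}[\tD,a^{2k}]\big].
\end{equation}
The \emph{Connes--Chern character} $\bCh(D)\in\bHP^0(\cA)$ is the class of its restriction to $\cA$.

\begin{remark}
The preprint version of~\cite{PW} omits the minus sign in $\tilde\gamma$ and the factor $(-1)^k$ in \eqref{eq:tau}. The former is needed for $\tD$ to be odd, and the latter for the class to be independent of $k$.
\end{remark}

\subsection{The CM cocycle}
Our spectral triple is $n^+$-summable by Weyl's law. It is regular, because $X^{[k]}$ has order $k$ for $X\in\cA+[D,\cA]$. Any $X$ in the algebra generated by $\cA$ and $D$ is a finite sum of operators $PU_\phi$ with $P$ differential. For large $\Re z$ we have the Mellin formula
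\begin{equation}\label{eq:Mellin}
 \Gamma(z)\Str[X\Delta^{-z}]=\int_0^\infty t^{z-1}\big(\Str[Xe^{-t\Delta}]-\Str[X\Pi]\big)dt .
\end{equation}
By Proposition~\ref{prop:heat}, the right-hand side extends meromorphically to $\C$, with at most simple poles at integers. Its residue at $z=j$ is the coefficient of $t^{-j}$ in the expression in parentheses. So the dimension spectrum is discrete and simple, and the CM cochain $\varphi^\CM=(\varphi_{2q})$ of~\cite{CM95} is defined:
\begin{align*}
 \varphi_0(a^0)&=\op*{Res}_{z=0}\Gamma(z)\Str[a^0\Delta^{-z}]+\Str[a^0\Pi],\\
 \varphi_{2q}(a^0,\dots,a^{2q})&=\sum_{\alpha}c_{q,\alpha}\op*{Res}_{z=q+|\alpha|}\Str[X_\alpha\Delta^{-z}],\qquad q\geq1 .
\end{align*}
Here $X_\alpha=a^0[D,a^1]^{[\alpha_1]}\cdots[D,a^{2q}]^{[\alpha_{2q}]}$. The $c_{q,\alpha}$ are universal constants, of which we only need $c_{q,0}=\Gamma(q)/(2q)!$.

\begin{proposition}\label{prop:CM}
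Let $a^j=f^ju_{\phi_j}$ for $0\leq j\leq2q$. Put $\phi=\phi_0\cdots\phi_{2q}$ and $\hat f^j=f^j\circ(\phi_0\cdots\phi_{j-1})^{-1}$. Then
\[
 \varphi_{2q}(a^0,\dots,a^{2q})=\lim_{t\to0^+}t^q\langle a^0,[D,a^1],\dots,[D,a^{2q}]\rangle_t
 =\frac1{(2q)!}I_\phi\big(f^0d\hat f^1\wedge\dots\wedge d\hat f^{2q}\big).
\]
In particular $\varphi_{2q}$ is continuous and normalized, and it vanishes for $2q>n$.
\end{proposition}
\begin{proof}
Moving the $U_{\phi_j}$ to the right gives $X_\alpha=P_\alpha U_\phi$, with
\[
 P_\alpha=f^0c(d\hat f^1)^{[\alpha_1]}\cdots c(d\hat f^{2q})^{[\alpha_{2q}]}.
\]
The operator $P_0$ lies in $\cD_{2q}$ and has class $\omega=f^0d\hat f^1\wedge\dots\wedge d\hat f^{2q}$. Since $H$ commutes with forms, $P_\alpha\in\cD_{2q+2|\alpha|-1}$ when $\alpha\neq0$. By Theorem~\ref{thm:local}, $t^{q+|\alpha|}\Str[X_\alpha e^{-t\Delta}]$ tends to $I_\phi(\omega)$ if $\alpha=0$, and to $0$ otherwise. The formula for $\varphi_{2q}$ now follows from \eqref{eq:Mellin}, and the formula for the limit follows from \eqref{eq:commute2}.
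\end{proof}

\section{Transgression and the Main Theorem}\label{sec:main}
It remains to show that $\varphi^\CM$ is cohomologous to Connes' cocycle through continuous cochains. We work on the doubled Hilbert space, where $\Delta$ stands for $D^2\oplus D^2$. The lemmas of Section~\ref{sec:heat} apply entrywise to $2\times2$ matrices over $\cP$.

Put $D_0=D\oplus(-D)=\Delta\tD^{-1}$ and $\gamma_\pm=\frac12(1\pm\tilde\gamma)$. Fix a choice of sign. For $t>0$ and $s\geq0$ define the odd operators
\[
 E=\tD^{-1}\gamma_\mp,\qquad Q=\tD\gamma_\pm+tD_0\gamma_\mp+sE .
\]
Their entries lie in $\cP$, and
\[
 Q^2=t\Delta+s,\qquad [Q,E]=1,\qquad\partial_sQ=E .
\]
Write $\dq X=[Q,X]$. Let $\{X_0,\dots,X_l\}=e^{-s}\langle X_0,\dots,X_l\rangle_t$, which is the simplex integral formed with the operators $e^{-u_jQ^2}$. Define normalized cochains on $\tilde\cA$ by
\begin{align*}
 \chi_m(a^0,\dots,a^m)&=\{a^0,\dq a^1,\dots,\dq a^m\} &&(m\text{ even}),\\
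 \psi_m(a^0,\dots,a^m)&=\sum_{i=0}^m(-1)^i\{a^0,\dq a^1,\dots,\dq a^i,E,\dq a^{i+1},\dots,\dq a^m\} &&(m\text{ odd}).
\end{align*}
The next lemma is the transgression formula of~\cite{GS}. We include the proof because $Q$ is not selfadjoint.

\begin{lemma}\label{lem:transgression}
We have $\partial_s\chi_{2q}=-b\psi_{2q-1}-B\psi_{2q+1}$, where $\psi_{-1}=0$. Moreover,
\begin{equation}\label{eq:Bpsi}
 B\psi_{2q+1}(a^0,\dots,a^{2q})=\sum_{j=0}^{2q}\{E,\dq a^j,\dots,\dq a^{j-1}\}.
\end{equation}
\end{lemma}
\begin{proof}
The brackets obey four rules.
\begin{enumerate}
\item[(a)] They are cyclically invariant up to the Koszul sign, by the trace property.
\item[(b)] Inserting $1$ after each entry in turn and summing leaves a bracket unchanged. Indeed, the insertion after $X_j$ multiplies the integrand by $u_j$.
\item[(c)] Applying $\dq$ to each entry in turn and summing with Koszul signs gives zero. Indeed, $Q$ commutes with $e^{-uQ^2}$, and $\Str$ kills commutators.
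\item[(d)] We have $\{\dots,X,\dq\dq a^j,Y,\dots\}=\{\dots,Xa^j,Y,\dots\}-\{\dots,X,a^jY,\dots\}$, with entries read cyclically. This is Duhamel's formula, since $\dq\dq a^j=[Q^2,a^j]$.
\end{enumerate}
In $B\psi_{2q+1}$, rotate $E$ to the front by (a). All signs become $+$, and (b) gives \eqref{eq:Bpsi}.

Next, apply (c) to the sum that defines $\psi_m$, but with $m=2q$.
\begin{itemize}
\item The terms where $\dq$ falls on $a^0$ add up to $-B\psi_{2q+1}$, by (a) and \eqref{eq:Bpsi}.
\item The terms where $\dq$ falls on $E$ add up to $\chi_{2q}$, by (b) and $\dq E=1$.
\item In the $i$-th summand, the term where $\dq$ falls on $\dq a^j$ has sign $(-1)^{i+j-1}$ if $j\leq i$, and $(-1)^{i+j}$ if $j>i$. Expand it by (d). The resulting terms that contain $a^jE$ or $Ea^j$ add up to $-\Sigma$, where $\Sigma=\sum_{j\geq1}\{a^0,\dq a^1,\dots,[E,a^j],\dots,\dq a^{2q}\}$ with $[E,a^j]$ in place of $\dq a^j$. The others add up to $-b\psi_{2q-1}$, by the Leibniz rule for $\dq(a^ja^{j+1})$.
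\end{itemize}
Thus $\Sigma-\chi_{2q}=-b\psi_{2q-1}-B\psi_{2q+1}$. The left-hand side is $\partial_s\chi_{2q}$.
\end{proof}

Each $\chi_m$ and $\psi_m$ is $e^{-s}$ times a polynomial in $s$. Put $\Psi_m=\int_0^\infty\psi_m\,ds$, and fix $k$ with $2k\geq n$. Integrating Lemma~\ref{lem:transgression} over $s$, we obtain for every $t>0$ an identity between finitely supported cochains:
\begin{equation}\label{eq:key}
 (\chi_0,\chi_2,\dots,\chi_{2k})\big|_{s=0}=(b+B)(\Psi_1,\Psi_3,\dots,\Psi_{2k-1})+B\Psi_{2k+1}.
\end{equation}
We examine its three terms as $t\to0^+$. Define unital homomorphisms $\pi:\tilde\cA\to\cA$ and $\varepsilon:\tilde\cA\to\C$ by $\pi(a^0,z)=a^0+z$ and $\varepsilon(a^0,z)=z$.

\begin{lemma}\label{lem:limits}
As $t\to0^+$, the following hold for any fixed arguments of the cochains.
\begin{enumerate}
\item The left-hand side of \eqref{eq:key} tends to $\pi^*\varphi^\CM-\varphi_0(1)\varepsilon$.
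\item The cochain $B\Psi_{2k+1}$ tends to
\[
 \tau^\pm(a^0,\dots,a^{2k})=\frac{(-1)^kk!}{(2k)!}\Str\big[\gamma_\pm\tD^{-1}[\tD,a^0]\cdots\tD^{-1}[\tD,a^{2k}]\big].
\]
\item Each $\Psi_m$ has a finite part, and $\Pf\Psi_m$ is a continuous cochain.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
\[
 \dq a^j=[\tD,a^j]\gamma_\pm+\big(t[D_0,a^j]+s[\tD^{-1},a^j]\big)\gamma_\mp .
\]
Each summand maps one half of the grading to the other. So the two kinds of summand must alternate in any nonzero product.

(1) At $s=0$, alternation produces the factor $t^q$ in $\chi_{2q}$. For $q\geq1$, replacing $\tD$ by $D_0$ changes $\chi_{2q}$ by $O(t^q)$, because $\tD-D_0$ is smoothing. The result is $t^q\langle\pi a^0,[D,\pi a^1],\dots,[D,\pi a^{2q}]\rangle_t$, computed on $L^2(M,S)$. For $q=0$ we have $\chi_0(a^0)=\langle\pi a^0\rangle_t-\varepsilon(a^0)\langle1\rangle_t$. Now apply Proposition~\ref{prop:CM}.

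(2) Use \eqref{eq:Bpsi}. After $E$ come, alternately, $k+1$ summands of the first kind and $k$ of the second. The operator $[\tD^{-1},a^j]=-\tD^{-1}[\tD,a^j]\tD^{-1}$ has order $-2$. Hence a term with $i$ factors $t[D_0,a^j]$ is $t^is^{k-i}e^{-s}$ times a bracket $\langle\cdots\rangle_t$ of total order $2i-2k-1$.

If $i\geq1$, Lemma~\ref{lem:bound} with $r=2i-\frac12$ shows that this term is $O(t^{1/4})$. If $i=0$, the total order is at most $-n-1$. Since $1-e^{-ut\Delta}$ is $O(t^{1/4})$ as an operator of order $\frac12$, we may replace every heat operator by $1$ in the limit. By cyclicity of the trace, each of the $2k+1$ terms of \eqref{eq:Bpsi} then contributes
\[
 \frac{(-s)^ke^{-s}}{(2k+1)!}\Str\big[\gamma_\pm\tD^{-1}[\tD,a^0]\cdots\tD^{-1}[\tD,a^{2k}]\big].
\]
Integrating over $s$ gives $\tau^\pm$.

(3) The cochain $\Psi_m$ is a finite linear combination of terms $t^i\langle X_0,\dots,X_{m+1}\rangle_t$ with $i\geq0$. It has a finite part by Lemma~\ref{lem:Pf}. By Lemma~\ref{lem:bound}, it is continuous for each $t\in(0,1]$, and it is $O(t^{-N})$ with $N$ independent of its arguments.

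Fix the group elements and all the functions $f^j$ but one. Taken in turn, the coefficients of $t^{-N},\dots,t^{-1},\log t,1$ are pointwise limits of sequences of continuous linear forms on the Fr\'echet space $C^\infty(M)$. They are continuous by the Banach--Steinhaus theorem. Finally, a separately continuous multilinear form on Fr\'echet spaces is continuous.
\end{proof}

We can now prove the theorem of Ponge and Wang.

\begin{theorem}\label{thm:main}
The CM cochain $\varphi^\CM=(\varphi_{2q})$ of $(C^\infty(M)\rtimes G,L^2(M,S),D)$ is a continuous cocycle, and its class in $\bHP^0(C^\infty(M)\rtimes G)$ is the Connes--Chern character $\bCh(D)$. For $f^j\in C^\infty(M)$ and $\phi_j\in G$,
\begin{multline*}
 \varphi_{2q}(f^0u_{\phi_0},\dots,f^{2q}u_{\phi_{2q}})\\
 =\frac{(-i)^{n/2}}{(2q)!}\sum_{\substack{0\leq a\leq n\\ a\ \textup{even}}}(2\pi)^{-a/2}
 \int_{M^\phi_a}f^0d\hat f^1\wedge\dots\wedge d\hat f^{2q}\wedge\hat A(R^{TM^\phi})\wedge\nu_\phi(R^\cN),
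\end{multline*}
where $\phi=\phi_0\circ\dots\circ\phi_{2q}$ and $\hat f^j=f^j\circ(\phi_0\circ\dots\circ\phi_{j-1})^{-1}$.
\end{theorem}
\begin{proof}
The formula and the continuity are contained in Proposition~\ref{prop:CM}. Take finite parts in \eqref{eq:key} and average over the two choices of sign. Since $\frac12(\tau^++\tau^-)=\tau_{2k}$, Lemma~\ref{lem:limits} gives
\[
 \pi^*\varphi^\CM-\varphi_0(1)\varepsilon=\tau_{2k}+(b+B)\eta ,
\]
where $\eta$, the average of $(\Pf\Psi_1,\dots,\Pf\Psi_{2k-1})$, is continuous and finitely supported. Both $\tau_{2k}$ and $\varepsilon$ are cocycles, and $\pi$ is onto. Hence $\varphi^\CM$ is a cocycle.

Now pull back the classes by the inclusion $\iota:\cA\to\tilde\cA$. As $\pi\iota=\op{id}$ and $\varepsilon\iota=0$, we obtain $[\varphi^\CM]=[\iota^*\tau_{2k}]=\bCh(D)$ in $\bHP^0(\cA)$.
\end{proof}

\begin{remark}
The limit in Proposition~\ref{prop:CM} is the short-time limit of the JLO cocycle, so that result of~\cite{PW} is recovered as well. Unlike the proof given there, ours uses the regularity of the spectral triple.
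\end{remark}

\end{document}
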